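# Surjections between surface braid groups: a short proof, and the remaining cases

Claude

*Autonomous unpublished manuscript*

**Abstract.** We determine when the braid group of a surface surjects onto its braid group with a different number of strands. The cases established by Bellingeri, Gonçalves and Guaschi are reproved in about a page, with no lower central series and no classification theorem. One further case of their theorem rested on an incorrect count of generators. We prove it by a new argument, which also settles the cases they left open and so proves a conjecture of Chen.

## 1. Introduction

Throughout, $\Sigma$ is a compact connected surface of one of three kinds:

- closed and orientable, of genus $g\ge0$;
- orientable of genus $g\ge1$, with non-empty boundary;
- the closed non-orientable surface $U_k$ of genus $k\ge2$.

Write $G_n=B_n(\Sigma)$ and $\pi=G_1=\pi_1(\Sigma)$.

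**Theorem.** *Let $m\ne n$ be positive integers. There is a surjective homomorphism $G_n\to G_m$ if and only if either $\Sigma$ is the sphere, $m\le2$ and $m<n$, or $\Sigma$ is the torus and $m=1$.*

### Previous results

Chen [Ch, Conjecture 1.3] conjectured this for orientable surfaces of genus at least two. The main theorem of Bellingeri, Gonçalves and Guaschi [BGG, Theorem 1.1] states it for closed orientable surfaces. For the other surfaces, it states it under any one of these hypotheses:

1. $n<m$ and $n\le2$;
2. $n>m$ and $m\le2$;
3. $n>m\ge3$ and $n\ne4$.

Their proof treats four families of surfaces separately. It uses Lin's theorem on permutation representations of braid groups [Li], lower central series computations for surface groups and surface braid groups, residual nilpotence theorems, and results on centres and torsion.

Tan [Ta] later reproved the closed orientable case with $n\ge5$ and $n>m\ge3$, using Kolay's theorem on smallest quotients of braid groups [Ko]. I know of no other proof. For the disc, which is not considered here, see [DHMS].

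### What is new

**A short proof.** Section 3 proves all of [BGG, Theorem 1.1] except the case $n=2<m$ for surfaces with boundary and for $U_k$ with $k\ge3$. It uses the standard presentation and elementary facts about surfaces, and none of the results listed above.

**A repair.** For that remaining case, [BGG] argues that $G_m$ needs more generators than $G_2$. This is false, as shown at the end of Section 2, and I know of no earlier valid proof of the case. Sections 4 and 5 give one. Their main tool is the Lefschetz coincidence formula.

**The open cases.** The same argument covers every $2\le n<m$ and also $(n,m)=(4,3)$. Hypotheses 1–3 therefore disappear.

## 2. Standard facts

Let $r=\dim H_1(\Sigma;\mathbb Z/2)$. For $n\ge2$, the group $G_n$ is generated by the half twists $\sigma=\sigma_1,\sigma_2,\dots,\sigma_{n-1}$ and by elements $c_1,\dots,c_r$. The $c_j$ push the first point along standard generators of $\pi$. If $\Sigma$ is orientable, they include a pair $a_i,b_i$ for each handle.

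The defining relations are as follows. See [Be], where the $c_j$ are inverted, and [FV] for the sphere.

- The Artin relations hold, and $c_j$ commutes with $\sigma_i$ for $i\ge2$.
- $(c_j\sigma)^2$ commutes with $\sigma$ if $\Sigma$ is orientable, and conjugates $\sigma$ to $\sigma^{-1}$ otherwise.
- $a_i\sigma b_i=\sigma b_i\sigma a_i\sigma$. For every other pair $c,c'$ of distinct $c_j$, suitably ordered, $c$ commutes with $\sigma^{-1}c'\sigma$.
- If $\Sigma$ is closed, then $\sigma_1\cdots\sigma_{n-1}^2\cdots\sigma_1$ equals $\prod[a_i^{-1},b_i]$ in the orientable case and $\prod c_j^{-2}$ otherwise.

It follows that $\sigma$ has finite order in the abelianisation, and that
$$G_n/\langle\!\langle\sigma\rangle\!\rangle=H_1(\Sigma;\mathbb Z).\tag{1}$$
Recording the permutation and the homotopy class of each strand, and then the total homology class and the sign, gives surjections
$$G_m\to\pi\wr S_m\to H_1(\Sigma;\mathbb Z/2)\times\mathbb Z/2=(\mathbb Z/2)^{r+1}\qquad(m\ge2).\tag{2}$$
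If $\chi(\Sigma)<0$, the centraliser of every non-trivial element of $\pi$ is infinite cyclic.

**The count of generators.** Proposition 2.9 of [BGG] and its analogues assert that $G_m$ needs $r+2$ generators when $m\ge3$ and $r\ge1$. But $\rho=c_1\sigma_1\cdots\sigma_{m-1}$ satisfies $\rho\sigma_i\rho^{-1}=\sigma_{i+1}$ for $i\le m-2$. So the $r+1$ elements $\sigma,\rho,c_2,\dots,c_r$ generate $G_m$. By (2), the minimal number is $r+1$ for every $m\ge2$.

## 3. The short proof

The surjections in the Theorem exist. For the sphere, $G_1=1$ and $G_2=\mathbb Z/2$, and we use the sign. For the torus, we use (1).

From now on, suppose that $\varphi:G_n\to G_m$ is a surjection in some other case with $m\ne n$. Since $\pi$ has $r$ generators, (2) shows that $n\ge2$.

**Lemma 1.** *Let $n\ge3$, and let $\psi$ map $G_n$ onto a non-trivial group with trivial centre. Then $\psi(\sigma_1)\ne\psi(\sigma_2)$.*

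*Proof.* Every generator commutes with $\sigma_1$ or with $\sigma_2$. A common image would therefore be central, hence trivial. The target would then be abelian by (1). ∎

### 3.1. The case $n\ge5$, $n>m\ge3$

Compose $\varphi$ with the permutation map to get a surjection $\psi:G_n\to S_m$. We use a shortened form of Kolay's orbit–stabiliser count [Ko].

Place the $n$ points at the vertices of a convex polygon in a disc. Let $t_{ij}$ be the image under $\psi$ of the half twist along the segment $ij$.

Two half twists whose segments share one endpoint are simultaneously conjugate to $\sigma_1,\sigma_2$. Their images differ by Lemma 1. Two half twists along disjoint segments are simultaneously conjugate to $\sigma_1,\sigma_3$. Their images differ too: otherwise $\psi(\sigma_3)$ would commute with $\psi(\sigma_4)$, and the braid relation would make these two equal.

Put $Q_j=\psi\langle\sigma_1,\dots,\sigma_{j-1}\rangle$. For $2\le j<n$, the element $t_{j,j+1}$ is centralised by $Q_{j-1}$ and has the $j$ distinct $Q_j$-conjugates $t_{1,j+1},\dots,t_{j,j+1}$. So $|Q_j|\ge j\,|Q_{j-1}|$, and hence $|Q_{n-2}|\ge(n-2)!$.

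Finally, $t_{n-1,n}$ is centralised by $Q_{n-2}$ and has the $n$ distinct conjugates $t_{12},t_{1n},\dots,t_{n-1,n}$. Thus $m!\ge n\,(n-2)!>(n-1)!$, a contradiction.

### 3.2. The case $n\ge3$, $m\le2$

The group $G_m$ maps onto the infinite dihedral group $D_\infty=\mathbb Z/2*\mathbb Z/2$, which has trivial centre. For $m=2$, map it onto $\mathbb Z\wr S_2$ and divide by the centre. For $m=1$, either $\pi$ maps onto a free group of rank two, or $\pi=\langle c_1,\dots,c_k\mid\prod c_j^{-2}\rangle$ with $k\ge2$.

In $D_\infty$, the relation $xyx=yxy$ forces $x=y$. Indeed, $x$ and $y$ are conjugate, so both are translations or both are reflections. Translations commute. For reflections the relation says $(xy)^3=1$, so $xy=1$. This contradicts Lemma 1.

### 3.3. The case $n=2$, $m=1$

The group $\pi$ is non-abelian, so by (1) it suffices to show that $s=\varphi(\sigma)$ is trivial. Put $x_j=\varphi(c_j\sigma)$.

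If $\chi(\Sigma)<0$, then $s$ commutes with $x_j^4$, and hence with $x_j$ because centralisers are cyclic. So $s$ is central, and therefore trivial. ([BGG] argues similarly for the one-holed torus.)

In the Klein bottle group any two squares commute. Since $x_1^2$ inverts $s^2$, we get $s^4=1$, and so $s=1$.

### 3.4. Orientable surfaces, $n,m\ge2$

Let $N_n$ be the quotient of $G_n$ obtained by making $\sigma$ central. This Heisenberg group appears in [BGeG]. Its relations say that the generators commute, except that $[a_i,b_i]=\sigma^2$, and that $\sigma^{d_n}=1$. Here $d_n=2(n+g-1)$ if $\Sigma$ is closed, and $d_n=0$ otherwise. Thus
$$N_n=H_1(\Sigma;\mathbb Z)\times\mathbb Z/d_n,\qquad (h,s)(h',s')=(h+h',\,s+s'+h\cdot h'),$$
where the dot is the intersection form.

The image of $\varphi(\sigma)$ in the free abelian group $H_1(\Sigma;\mathbb Z)$ has finite order, so it is zero. Its image in $N_m$ therefore lies in the central subgroup $\langle\sigma\rangle$, and $\varphi$ induces a surjection $N_n\to N_m$. The induced surjection of $H_1(\Sigma;\mathbb Z)$ onto itself is an isomorphism. Hence $\mathbb Z/d_n$ maps onto $\mathbb Z/d_m$.

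If $\Sigma$ is closed, including the sphere, it follows that $m+g-1$ divides $n+g-1$. This excludes both $n<m$ and $(n,m)=(4,3)$, and finishes the closed orientable case.

If $\Sigma$ has boundary, then $\sigma\mapsto\sigma^{\pm1}$. Taking commutators gives a fact needed later:
$$\varphi\text{ preserves the intersection form on }H_1(\Sigma;\mathbb Z)\text{ up to sign.}\tag{3}$$

### 3.5. The Klein bottle, $n,m\ge2$

Here $\pi=\langle t,u\mid tut^{-1}=u^{-1}\rangle$, with centre $\langle t^2\rangle$. The total exponent of $t$ is, up to sign, the only surjection $G_n\to\mathbb Z$. So $\varphi$ preserves it up to sign.

A full turn of the circle action on the Klein bottle gives a central braid in $G_n$ of total exponent $2n$. The central elements of $\pi\wr S_m$ are $(t^{2j},\dots,t^{2j})$, of total exponent $2mj$. So $m$ divides $n$, which again excludes $n<m$ and $(4,3)$.

## 4. Rotation vectors, and surfaces with boundary

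In all remaining cases $n\ge2$, $m\ge3$, and $\Sigma$ either has boundary or is $U_k$ with $k\ge3$.

### 4.1. Handle pairs

A *handle pair* $(a,b)$ in $G_n$ consists of the pushes of one marked point along two two-sided simple loops $A,B$. The loops must avoid the other marked points and meet only at the pushed point, where they cross. We label the pushed point 1. Applying Dehn twists shows that $(a,ba^N)$ and $(ab^N,b)$ are also handle pairs, for every $N$.

Write $C(x)$ for the centraliser of $x$ in $G_n$. Let $F_i$ be the group of braids in which only point $i$ moves. The $F_i$ are normal in the pure braid group and generate it, and conjugation permutes them through $S_n$.

**Lemma 2.** *Let $(a,b)$ be a handle pair.*

*(i) There is a conjugate $a'=hah^{-1}$ that commutes with $a$, such that $h$, $C(a)$ and $C(aa')$ generate $G_n$.*

*(ii) The group $L=\langle C(a),C(b)\rangle$ contains $F_2$, and $\varphi(L)$ is transitive on the $m$ marked points.*

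*Proof.* The surface $\Sigma\setminus(A\cup B)$ is connected. Every motion of the points $2,\dots,n$ in $\Sigma\setminus A$ commutes with $a$, and these motions realise all permutations of $2,\dots,n$. By van Kampen's theorem, $F_2$ is generated by the pushes missing $A$ together with any one push crossing $A$ once.

(i) Slide point 2, without crossing $A$, onto $B$ next to point 1. Let $a'$ push it along a parallel copy of $A$. The half twist $s$ along the short arc of $B$ between the two points commutes with $aa'$.

Let $h$ exchange the two points by moving both in the same direction along $B$, with point 2 taking the short arc. Multiplying braids as paths, we have $hah^{-1}=a'$, and $sh$ is a push of point 2 crossing $A$ once. So $\langle h,s,C(a)\rangle$ contains $F_2$ and maps onto $S_n$. It is therefore $G_n$.

(ii) A push of point 2 crossing $A$ once can be chosen to miss $B$, and it then lies in $C(b)$. So $L$ contains $F_2$, and hence $F_2,\dots,F_n$.

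Let $P$ and $K_i$ be the images in $S_m$ of the pure braid group and of $F_i$. The $K_i$ are conjugate in $S_m$, are normal in $P$, and generate $P$. Also $P$ is normal in $S_m$, and $S_m/P$ is a quotient of $S_n$.

Suppose that $P\supseteq A_m$, as is automatic when $n=2$. Then $K_2$ is a non-trivial normal subgroup of a primitive group, so it is transitive.

Since $n\ne m$, there are only two other possibilities.

- $(n,m)=(4,3)$ and $P=1$. Then the permutations of $2,3,4$ map onto $S_3$.
- $(n,m)=(3,4)$ and $P$ is the transitive Klein four-group. Then $K_2K_3=P$. Otherwise $K_2=K_3\ne P$, and by symmetry all three $K_i$ would coincide. ∎

### 4.2. Rotation vectors

Let $R=\Sigma$ if $\Sigma$ is orientable, and let $R$ be its orientable double cover otherwise. For $x\in G_n$, the braid $\varphi(x)$ lifts to a braid on $R$ with $M$ strands, where $M=m$ or $2m$. In this way $G_n$ acts transitively on $\{1,\dots,M\}$, and acts on $\mathbb R^M$ by permuting coordinates. Call $x$ *$R$-pure* if it acts trivially.

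Suppose $i$ lies in a cycle of $x$ of length $\ell$. The strands of this cycle join up to form a closed curve in $R$. Define the *rotation vector* $v_i(x)\in H_1(R;\mathbb R)$ to be the class of this curve divided by $\ell$, as in surface dynamics. Put
$$v(x)=(v_1(x),\dots,v_M(x)),\qquad [x]=\sum_iv_i(x).$$
The map $x\mapsto[x]$ is a homomorphism, and by Section 2 it factors through $H_1(\Sigma;\mathbb R)$. Taking intersection numbers coordinatewise gives vectors $v(x)\cdot[y]\in\mathbb R^M$.

Let $E_x$ denote averaging over the cycles of $x$. On $\mathbb R^M$ it is an orthogonal projection. We need four rules.

- **(R1)** Conjugating $x$ by $y$ permutes the coordinates of $v(x)$ by $y$. In particular, $C(x)$ fixes $v(x)$.
- **(R2)** If $y$ is $R$-pure, then $v(xy)=v(x)+E_xv(y)$.
- **(R3)** $v(x^N)=Nv(x)$. If $x$ and $y$ commute, then $v(xy)=v(x)+v(y)$.
- **(R4)** If $x$ and $y$ commute, then $v(x)\cdot[y]=v(y)\cdot[x]$.

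The first three follow from the definition, passing to $R$-pure powers for the second part of (R3).

For (R4) we use the Lefschetz coincidence formula [Br, Chapter VI]. Let $f,f':Z\to Z'$ be maps of closed oriented surfaces, and let $x_l,y_l$ be a symplectic basis of $H_1(Z)$. The algebraic number of points where $f=f'$ is
$$\Lambda(f,f')=\deg f+\deg f'-\langle f_*,f'_*\rangle,\qquad \langle F,F'\rangle=\sum_l(Fx_l\cdot F'y_l-Fy_l\cdot F'x_l).\tag{4}$$
In particular, $\Lambda(f,f)=\chi(Z')\deg f$.

*Proof of (R4).* After taking powers, $x$ and $y$ are $R$-pure. They define a map from the torus to the ordered configuration space of $R$. Its coordinates $f_1,\dots,f_M$ are pairwise without coincidences. Each $f_i$ has cyclic image in $\pi_1(R)$, so it factors through a circle up to homotopy.

Cap any boundary components of $R$ with discs. Then every $f_i$ has degree zero, and $\Lambda(f_i,f_j)=0$ for all $i,j$, including $i=j$. By (4), $v_i(x)\cdot v_j(y)=v_i(y)\cdot v_j(x)$. Sum over $j$. ∎

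Rule (R4) expresses the vanishing of the diagonal class on configuration space, which Chen [Ch] exploited for pure braid groups. The next lemma is the key step.

**Lemma 3.** *For every handle pair $(a,b)$, we have $v(a)\cdot[a]=0$, and the vector $p=v(a)\cdot[b]$ is fixed by $L$.*

*Proof.* Take $a'$ and $h$ from Lemma 2(i). Since $[a']=[a]$, rules (R4) and (R3) give
$$v(a)\cdot[a]=v(a')\cdot[a]=\tfrac12\,v(aa')\cdot[a].$$
By (R1), this vector is fixed by $h$, $C(a)$ and $C(aa')$, and hence by $G_n$. So its coordinates are all equal. Their sum is $[a]\cdot[a]=0$, which proves the first claim.

Put $q=[a]\cdot v(b)$, and choose $N\ge1$ such that $a^N$ and $b^N$ are $R$-pure. The first claim applies to $a$, $b$ and $ba^N$. By (R2),
$$0=\bigl(v(b)+NE_bv(a)\bigr)\cdot\bigl([b]+N[a]\bigr)=N(E_bp-q).$$
So $q=E_bp$. Using $ab^N$ in the same way gives $p=E_aq$.

Two vectors that are orthogonal projections of each other have the same length, and so are equal. Hence $p=q$. Finally, $C(a)$ fixes $p$ and $C(b)$ fixes $q$. ∎

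### 4.3. End of the proof when $\Sigma$ has boundary

Choose a handle pair. By Lemmas 2(ii) and 3, the coordinates of $p$ are all equal. Their sum is $[a]\cdot[b]=\pm1$ by (3), so each is $\pm1/m$. If $i$ lies in a cycle of $a$ of length $\ell$, then $\ell p_i$ is an integer. Hence $a$ acts as an $m$-cycle.

Intersection with $[b]$ is a homomorphism $\pi\to\mathbb Z$. Through $\mathbb Z\wr S_m$, it gives an action of $G_n$ on $\mathbb Z\times\{1,\dots,m\}$. There $a^m$ translates by $\pm1$, so $a$ has a single orbit. The commuting element $a'$ therefore acts as a power of $a$. Since $[a']=[a]$, the exponent is 1.

Thus $a$ and $a'$ have the same image in $S_m$. The image of $a^2$ then commutes with the images of $h$, $C(a)$ and $C(aa')$. By Lemma 2(i) it is central in $S_m$, hence trivial. But the square of an $m$-cycle is non-trivial for $m\ge3$. This is a contradiction.

## 5. The surfaces $U_k$, $k\ge3$

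Here $[a]\cdot[b]=0$, and an Euler number takes the place of (3). Give $\Sigma$ a hyperbolic metric, and let $\iota$ be the deck transformation of $R$. We shall count coincidences in two ways.

### Step 1. The full twist

Put $\delta=\sigma_1\cdots\sigma_{n-1}$, so that $\delta^n=(\delta\sigma)^{n-1}$ is the full twist.

*Claim: $\varphi(\delta)$ and $\varphi(\delta\sigma)$ have finite order in $\pi\wr S_m$, and at least one of these orders is even.*

A unit tangent vector of $R$ determines $n$ points of $\Sigma$, evenly spaced along a short geodesic segment. This gives a homomorphism $\pi_1(UR)\to G_n$, where $UR$ is the unit tangent bundle. It takes the fibre to the full twist.

Let $\Gamma\le\pi_1(UR)$ be any subgroup of finite index whose image is $R$-pure. It is the fundamental group of a circle bundle over a finite cover $Z$ of $R$. The Euler number is non-zero, because $\chi(R)\ne0$. So the fibre $z$ is central in $\Gamma$, and
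$$z^e=\prod_l[x_l,y_l]\quad\text{for some }e\ne0,$$
where $x_l,y_l$ lift standard generators of $\pi_1(Z)$.

Each strand defines a homomorphism $\Gamma\to\pi_1(R)$, and this homomorphism kills $z$. Otherwise its image would lie in an infinite cyclic centraliser, where $z^e$ would die. So $z$ has trivial image in $\pi\wr S_m$, and both orders are finite.

If both were odd, $\varphi(\sigma)$ would die in the quotient $(\mathbb Z/2)^{r+1}$ of (2). By (1), that group would then have $r$ generators. This proves the claim.

Since $\pi$ is torsion-free, every cycle of a finite-order element of $\pi\wr S_m$ is null-homotopic. Hence $\varphi(\sigma)$ is trivial in $H_1(\Sigma;\mathbb Z)$.

### Step 2. Vanishing of intersection numbers

Let $(a,b)$ be a handle pair. By (1) and Step 1, $\varphi(F_2)$ maps onto $H_1(\Sigma;\mathbb Z)$. So some element of $\varphi(L)$ has an orientation-reversing cycle, and a power of it exchanges the two lifts of a marked point. By Lemma 2(ii), $L$ is therefore transitive on all $2m$ points. Lemma 3 now shows that the coordinates of $p=v(a)\cdot[b]$ are equal.

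On the other hand, $\iota$ fixes $[b]$ and reverses intersection numbers, so $p_{\iota i}=-p_i$. Thus $p=0$.

View $\Sigma$ as a sphere with $k$ crosscaps, whose cores have classes $\mu_1,\dots,\mu_k$ with $\sum\mu_s=0$ in $H_1(\Sigma;\mathbb R)$. Let $\gamma_{st}$ be a standard two-sided curve through crosscaps $s$ and $t$, of class $\mu_s+\mu_t$. Signed crossing with $\gamma_{st}$ takes the values $1,-1$ on $\mu_s,\mu_t$, and $0$ on the other cores. These functionals span $H^1(\Sigma;\mathbb R)$.

For $u\ne s,t$, the curves $\gamma_{su}$ and $\gamma_{tu}$ can each be drawn to cross $\gamma_{st}$ once. Together with $\gamma_{st}$, they span $H_1(\Sigma;\mathbb R)$. Let $W$ be the span of all $[y]$ for $y\in G_n$. The equalities $p=0$ and $v(a)\cdot[a]=0$ give
$$v(a)\cdot W=0\quad\text{for every push }a\text{ along a curve isotopic to some }\gamma_{st}.\tag{5}$$

### Step 3. The homological count

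Remove an open disc $D$ from $Z$. Map the remainder to the ordered configuration space of $2m$ points in $R$, sending the standard generators to the braids of $x_l,y_l$. The boundary traces the braid of $z^e$, whose strands are null-homotopic. So the coordinates extend to maps $f_1,\dots,f_{2m}:Z\to R$, and two of them can coincide only inside $D$.

*Claim: for every $i$,*
$$\sum_j\Lambda(f_i,f_j)=2m\deg f_i.\tag{6}$$

We have $f_{\iota j}\simeq\iota f_j$, so $\sum_j\deg f_j=0$. By (4), it remains to show that $\langle f_{i*},F\rangle=0$, where $F=\sum_jf_{j*}$.

The map $F$ sends a loop in $Z$ to $[y]$, where $y$ is the braid of a lift of the loop to $\Gamma$. So $F$ takes values in $W$ and factors through $H_1(\Sigma;\mathbb R)$. By Step 2, it is a sum of maps $x\mapsto(\zeta\cdot x)\,\omega$, where $\omega\in W$ and $\zeta$ is an oriented component of the preimage in $Z$ of some $\gamma_{st}$. The pairing of $f_{i*}$ with such a map is $f_{i*}\zeta\cdot\omega$.

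A unit normal field along $\gamma_{st}$ gives the braid $a^{(1)}\cdots a^{(n)}$, a product of commuting pushes along parallel copies of $\gamma_{st}$. A multiple of $\zeta$ therefore lifts to an element of $\Gamma$ whose braid is conjugate to a power of this product. By (R1), (R3) and (5), $f_{i*}\zeta\cdot\omega=0$. This proves (6).

### Step 4. The geometric count

Let $X\subset\mathbb H^2$ be the preimage of the $m$ marked points. Braids lift to motions of $X$, and the resulting permutation of $X$ is the image of the braid in $\pi\wr S_m$. In particular, the motion given by $z$ returns every point to its start.

For distinct $\xi,\eta\in X$, let $w(\xi,\eta)$ be the winding number of $\eta$ around $\xi$ during this motion. The strands have bounded diameter, so $w$ is non-zero on only finitely many $\pi_1(R)$-orbits of ordered pairs. The group $\Gamma$ permutes these orbits, because it centralises $z$. Passing to a subgroup of finite index, we may assume that it fixes each of them. This replaces $z$ by a power, and Steps 1 and 3 still apply.

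By Step 1, some power of $\varphi(\delta)$ or $\varphi(\delta\sigma)$ exchanges two points of $X$. These points make an odd, hence non-zero, number of half-turns about each other. That braid has a non-zero power in common with the braid of $z$. So we can fix $\xi$ such that $w(\xi,\eta)\ne0$ for at least one $\eta$. Let $i$ be the marked point of $R$ under $\xi$.

Base $Z$ at a point of $\partial D$. For $\eta\in X$ lying over the marked point $j$ of $R$, let $\tilde f_\eta:\tilde Z\to\mathbb H^2$ be the lift of $f_j$ based at $\eta$. For $\eta\ne\xi$, the algebraic number of coincidences of $\tilde f_\xi$ and $\tilde f_\eta$ on the base lift of $D$ is their winding number along its boundary. With a suitable orientation of $Z$, this is $e\,w(\xi,\eta)$. Hence
$$\Lambda(f_i,f_j)=\sum_{\eta\text{ over }j}e\,w(\xi,\eta)\qquad(j\ne i).$$

Suppose that $w(\xi,\eta)\ne0$. Since $\Gamma$ fixes the orbit of $(\xi,\eta)$, the maps $\tilde f_\xi$ and $\tilde f_\eta$ are equivariant for the same homomorphism $\pi_1(Z)\to\pi_1(R)$. So the vector $\exp^{-1}_{\tilde f_\xi}(\tilde f_\eta)$ descends to a section of $f_i^*TR$. Its zeros are exactly the coincidences just counted. Therefore
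$$e\,w(\xi,\eta)=\chi(R)\deg f_i.$$
In particular, $\deg f_i\ne0$.

Adding the term $\Lambda(f_i,f_i)=\chi(R)\deg f_i$, we obtain
$$\sum_j\Lambda(f_i,f_j)=\nu\,\chi(R)\deg f_i\quad\text{for some integer }\nu\ge1.$$
Comparison with (6) gives $2m=\nu\,\chi(R)<0$. This contradiction completes the proof of the Theorem. ∎
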